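\documentclass[english,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage[text={6.7in,9.2in},centering]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\textup{d}}
\newcommand{\Sym}{\textup{S}}
\newcommand{\Pic}{\textup{Pic}}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sW}{\mathscr{W}}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
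\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Foliations with numerically flat normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a regular foliation with numerically flat normal bundle on a complex projective manifold comes, after a finite \'etale cover, from a linear foliation on an abelian scheme. We also answer two questions of Druel on foliations whose normal bundle has zero first Chern class.
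\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

A compact K\"ahler manifold with $c_1=c_2=0$ is covered by a complex torus. Two theorems go into this statement. That of Yau (\cite{yau}) provides a flat metric, and that of Bieberbach shows that the holonomy group of this metric is finite.

\medskip

This article establishes the corresponding result for the space of leaves of a regular foliation $\cF$ on a complex projective manifold, with no restriction on the dimension or on the codimension. The role of the tangent bundle is played by the normal bundle $\sN$ of $\cF$. We assume that $\sN$ is \emph{numerically flat}, that is, semistable with $c_1(\sN)=c_2(\sN)=0$. No compatibility with the Bott connection is required.

Foliations with numerically flat \emph{tangent} bundle were described by Pereira and Touzet (\cite{PT}), and by Druel, Pereira, Pym and Touzet (\cite{DPPT}). The transverse problem was taken up by Druel in \cite{druel}, for foliations whose normal bundle is projectively flat with zero first Chern class. He classified those of dimension $1$, as well as the transversely projectively flat ones with compact leaves, and he proved that $\sN$ is torsion in codimension $1$. In each of these cases, $\sN$ becomes trivial on a finite \'etale cover, as Bieberbach's theorem would suggest. Druel asked whether this holds for all transversely projectively flat foliations with $c_1(\sN)=0$ (\cite[Question 7.5]{druel}), and whether $\det\sN$ is torsion for all regular foliations with $c_1(\sN)=0$ (\cite[Question 7.8]{druel}).

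\medskip

It turns out that abelian varieties do not suffice as models, and that one has to allow them to vary. Let $A\to Y$ be an abelian scheme. A unitary local system of holomorphic $1$-forms on its fibers gives rise to regular foliations on $A$ with Hermitian flat normal bundle, which we call \emph{linear} (see Section \ref{section:linear}). Our main result says that every foliation with numerically flat normal bundle comes from one of these.

\begin{thm}\label{thm_intro:structure}
Let $X$ be a complex projective manifold, and let $\cF$ be a regular foliation on $X$ whose normal bundle $\sN$ is numerically flat. Then $\sN$ is Hermitian flat, and $\det \sN$ is torsion. Moreover, there exist a finite \'etale cover $\gamma\colon X_1\to X$, an abelian scheme $A\to Y$ over a projective manifold which is either a point or of general type, a linear foliation $\cG$ on $A$, and a dominant rational map $a\colon X_1\dashrightarrow A$ such that $\gamma^{-1}\cF=a^{-1}\cG$.
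\end{thm}

The manifold $X$ may be uniruled or non-minimal, and the proof uses neither the minimal model program nor the abundance conjecture.

By the first assertion, a foliation of codimension $q$ as above is transversely modelled on the Euclidean space $\bC^q$, and so it has a holonomy group $\Gamma\subseteq \textup{U}(q)\ltimes\bC^q$. This group is seldom discrete. The following is the form that Bieberbach's theorem takes for it.

\begin{cor}\label{cor_intro:bieberbach}
In the setting of Theorem \ref{thm_intro:structure}, the translations in $\Gamma$ span $\bC^q$ over $\bR$. Moreover, the unitary local system underlying $\sN^\vee$ is a direct summand of the complexification of a polarized integral variation of Hodge structure of weight $1$ on $X$. In particular, the eigenvalues of its monodromy are algebraic integers.
\end{cor}

Next, we find all pairs (dimension, codimension) for which the linear part of $\Gamma$ has to be finite. The second assertion below answers \cite[Question 7.5]{druel} in the negative.

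\begin{thm}\label{thm_intro:finiteness}
Let $p$ and $q$ be positive integers.
\begin{enumerate}
\item Suppose that $p\le 2$ or $q=1$. If the normal bundle of a regular foliation of dimension $p$ and codimension $q$ on a complex projective manifold is numerically flat, then it becomes trivial on a finite \'etale cover.
\item Suppose that $p\ge 3$ and $q\ge 2$. Then some complex projective manifold carries a transversely flat foliation of dimension $p$ and codimension $q$ whose normal bundle is Hermitian flat and is not trivial on any finite \'etale cover.
\end{enumerate}
\end{thm}

One step in the proof of Theorem \ref{thm_intro:structure} is an abundance statement for the space of leaves. It only requires the vanishing of the first Chern class, and it extends \cite[Theorem 7.7]{druel} to any codimension and to K\"ahler manifolds.

\begin{thm}\label{thm_intro:abundance}
Let $X$ be a compact K\"ahler manifold, and let $\cF$ be a regular foliation on $X$ whose normal bundle $\sN$ satisfies $c_1(\sN)=0$. Then there exist a holomorphic map $a\colon X\to T$ to a complex torus, constant on the leaves of $\cF$, and $\sP\in\Pic^0(T)$ such that $\det\sN\otimes a^*\sP$ is torsion. The line bundle $\det\sN$ itself is torsion if $\sN$ is polystable, or if $\cF$ has a Zariski dense leaf.
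\end{thm}

The twist by $\sP$ cannot be dispensed with, even if $\sN$ is semistable. Thus \cite[Question 7.8]{druel} has a negative answer as soon as the codimension is at least $2$.

\begin{thm}\label{thm_intro:non_torsion}
For any $p\ge 1$ and $q\ge 2$, some complex projective manifold carries a regular foliation of dimension $p$ and codimension $q$ whose normal bundle $\sN$ is semistable for every polarization, with $c_1(\sN)=0$ and $\det\sN$ of infinite order.
\end{thm}

Here is how Theorem \ref{thm_intro:structure} is proved. Hodge theory shows that $\sN$ is Hermitian flat (Section \ref{section:hermitian}). By the results of Section \ref{section:abundance}, the Zariski closure of its monodromy group is semisimple, and so the monodromy comes from a variety $Y$ of general type. The main point is that no nonzero flat section of $\sN^\vee\subseteq\Omega^1_X$ vanishes along the fibers of $X\dashrightarrow Y$. This follows from a version with unitary coefficients of the theorem of Popa and Schnell (\cite{PS}) on zeros of $1$-forms, for which we give a short proof in Section \ref{section:general_type}. The local system then embeds in the first cohomology of the fibers, and $A$ is obtained as a quotient of the relative Albanese variety (Section \ref{section:structure}).

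\begin{rem}
By \cite[Theorem 1.4]{druel}, Theorem \ref{thm_intro:structure} applies to any transversely projectively flat foliation of codimension at least $2$ with semistable normal bundle. We do not prove here that semistability is automatic for these foliations.
\end{rem}

\begin{rem}
The condition $c_1(\sN)=0$ alone allows quite different behaviour. The characteristic foliation on a smooth ample hypersurface in a projective holomorphic symplectic manifold (see \cite{HV}) is regular with $\det\sN$ trivial, and the hypersurface is of general type. In contrast, Theorem \ref{thm:general_type} and Proposition \ref{prop:hermitian} show that a manifold of general type carries no regular foliation of positive codimension with numerically flat normal bundle.
\end{rem}

\section{Notation, conventions and background results}\label{section:notation}

\subsection{Conventions}
We work over $\bC$. Manifolds are connected, and Chern classes are taken in real cohomology. Stability refers to slope stability. An \emph{abelian scheme} over a projective manifold is understood to be projective and to come with a zero section.

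\subsection{Foliations}
We follow the terminology of \cite{druel}. Thus a regular foliation $\cF$ on $X$ is given by an involutive subbundle $T_\cF\subseteq T_X$. We write $\sN=T_X/T_\cF$, and we regard $\sN^\vee$ as a subbundle of $\Omega^1_X$. The foliation is \emph{transversely flat} if the Bott partial connection on $\sN$ extends to a flat holomorphic connection. This is the case if $\sN^\vee$ has a flat connection whose flat sections are closed $1$-forms.

Given a dominant rational map $a\colon X\dashrightarrow A$ and a regular foliation $\cG$ on $A$, the equality $\cF=a^{-1}\cG$ means that $T_\cF=\dd a^{-1}(T_\cG)$ on a dense Zariski open set.

\subsection{Hermitian flat and numerically flat vector bundles}
A vector bundle $\sU$ on a complex manifold $X$ is \emph{Hermitian flat} if $\sU\cong\bU\otimes_\bC\sO_X$ for some unitary local system $\bU$. A $\sU$-valued form is called closed, or exact, if it is so for the corresponding flat connection. The metric identifies the conjugate of $\bU$ with its dual. We will use the following consequences of the K\"ahler identities.

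\begin{fact}\label{fact:hodge}
Let $\sU$ be a Hermitian flat vector bundle on a compact K\"ahler manifold $X$.
\begin{enumerate}
\item Holomorphic forms with values in $\sU$ are closed. In particular, holomorphic sections are flat, and $\sU$ determines $\bU$.
\item Every class in $H^1(X,\sU)$ is represented by $\bar\beta$ for some $\beta\in H^0(X,\Omega^1_X\otimes\sU^\vee)$.
\item A closed $\sU$-valued form of pure type which is $\bar\partial$-exact is exact.
\item (Akizuki--Nakano) If $\sA$ is an ample line bundle, then $H^i(X,\Omega_X^j\otimes\sU\otimes\sA^{-1})=0$ for $i+j<\dim X$.
\end{enumerate}
\end{fact}

A vector bundle $\sE$ is \emph{numerically flat} if $\sE$ and $\sE^\vee$ are nef.

\begin{fact}[{\cite[Theorem 1.18]{DPS}}]\label{fact:dps}
A vector bundle on a compact K\"ahler manifold is numerically flat if and only if it has a filtration by subbundles whose graded pieces are Hermitian flat.
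\end{fact}

On a projective manifold, this amounts to semistability with respect to an ample divisor together with the vanishing of $c_1$ and $c_2$ (see \cite[Theorem 2]{simpson_higgs}).

\begin{lemma}\label{lemma:wedge}
Let $X$ be a compact K\"ahler manifold. Let $\Omega$ be a holomorphic $r$-form with values in a Hermitian flat line bundle, and let $\beta$ be a holomorphic $1$-form with values in a Hermitian flat vector bundle. If $\Omega\wedge\bar\beta$ is exact, then $\Omega\wedge\beta=0$.
\end{lemma}

\begin{proof}
Set $n:=\dim X$. We may assume that $r<n$. Let $\kappa$ be a K\"ahler form, and let $\beta_j$ be the components of $\beta$ in a local flat unitary frame. Take the wedge product of $\Omega\wedge\bar\beta$ with the closed form $\bar\Omega\wedge\beta$, and contract using the metrics. We see that the scalar form $\sum_j(\Omega\wedge\beta_j)\wedge\overline{(\Omega\wedge\beta_j)}$ is exact. Its integral against $\kappa^{n-r-1}$ therefore vanishes. But this integral is a nonzero multiple of the square of the $L^2$-norm of $\Omega\wedge\beta$.
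\end{proof}

\subsection{Pull-back and descent}\label{paragraph:pull_back}
Let $f\colon X\dashrightarrow Y$ be a rational map between projective manifolds. It is defined away from a subset of codimension at least $2$, and hence it induces a homomorphism $\pi_1(X)\to\pi_1(Y)$. A Hermitian flat vector bundle $\sU$ on $Y$ thus pulls back to a Hermitian flat vector bundle $f^*\sU$ on all of $X$. By the Hartogs theorem, an $\sO_Y$-linear map $\beta\colon\sU\to\Omega^1_Y$ induces a map $f^*\beta\colon f^*\sU\to\Omega^1_X$.

Suppose now that $f$ is a surjective morphism of relative dimension $d$, and let $\kappa$ be a K\"ahler form on $X$. The current $f_*(\kappa^d)$ is closed of degree $0$, so it is a constant $c$, and $c>0$. For any smooth form $\alpha$ on an open subset of $Y$, possibly with values in a vector bundle, we get the equality of currents
\begin{equation}\label{eq:trace}
f_*(\kappa^d\wedge f^*\alpha)=c\,\alpha.
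\end{equation}

\begin{lemma}\label{lemma:descent}
Let $f\colon X\to Y$ be a surjective morphism with connected fibers between projective manifolds, and let $B\subseteq Y$ be an analytically open set. A holomorphic $1$-form $u$ on $f^{-1}(B)$ whose restriction to a general fiber is zero is the pull-back of a unique holomorphic $1$-form on $B$.
\end{lemma}

\begin{proof}
Over the set of regular values of $f$, we have $u=f^*b$ for a holomorphic $1$-form $b$, since the fibers are compact and connected. The current $c^{-1}f_*(\kappa^d\wedge u)$ on $B$ is $\bar\partial$-closed of bidegree $(1,0)$, and hence it is a holomorphic $1$-form. It extends $b$ by \eqref{eq:trace}.
\end{proof}

\subsection{Variations of Hodge structure}
Variations of weight $1$ are always assumed to have Hodge types $(1,0)$ and $(0,1)$. The polarizable integral ones on a projective manifold $Y$ are exactly the variations $R^1\pi_*\bZ$, where $\pi\colon A\to Y$ is an abelian scheme.

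\begin{fact}[{\cite[Th\'eor\`eme 4.2.6]{deligne_hodge}, \cite[Proposition 1.13]{deligne_finitude}}]\label{fact:deligne}
Let $\bV$ be a polarized integral variation of Hodge structure on a quasi-projective manifold. Then the local system $\bV_\bC$ is semisimple, and the Hodge decomposition of each stalk is compatible with the decomposition of $\bV_\bC$ into isotypic components.
\end{fact}

\begin{fact}\label{fact:extension}
Let $Y^\circ$ be a dense Zariski open subset of a projective manifold $Y$. A polarized integral variation of weight $1$ on $Y^\circ$ extends to $Y$ as soon as the underlying local system does. Indeed, the local period maps take values in the Siegel space, which is a bounded convex domain. They extend by the Riemann extension theorem and the maximum principle.
\end{fact}

\subsection{Shafarevich maps}
The next result originates in the work of Mok and Zuo (\cite{zuo}). It is used in the same form in the proof of \cite[Proposition 6.4]{druel}.

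\begin{fact}[{\cite[Th\'eor\`eme 1]{CCE}}]\label{fact:shafarevich}
Let $X$ be a projective manifold, and let $\rho\colon\pi_1(X)\to\textup{GL}(q,\bC)$ be a representation whose image is torsion-free and has semisimple Zariski closure. Then there is a dominant rational map $X\dashrightarrow Y$ to a projective manifold, either a point or of general type, such that $\rho$ factors through $\pi_1(Y)$.
\end{fact}

\section{Linear foliations on abelian schemes: definition and examples}\label{section:linear}

Let $\pi\colon A\to Y$ be an abelian scheme over a projective manifold. Let $\bU\subseteq R^1\pi_*\bC$ be a unitary sub-local system \emph{of type $(1,0)$}, meaning that $\bU_y\subseteq H^0(A_y,\Omega^1_{A_y})$ for every $y\in Y$. Set $\sU:=\bU\otimes_\bC\sO_Y$.

Let $u$ be a section of $\bU$ over a ball $B\subseteq Y$. Write $\pi^{-1}(B)$ as the quotient of the Lie algebra bundle by a family of lattices. Then $u$ defines a holomorphic function on this bundle which is linear on the fibers. Since $u$ is flat, this function is constant along each section of the family of lattices. Its differential therefore descends to a closed holomorphic $1$-form $\wt u$ on $\pi^{-1}(B)$, whose restriction to $A_y$ is $u(y)$.

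Let now $\beta\colon\sU\to\Omega^1_Y$ be any $\sO_Y$-linear map. The assignment
\begin{equation}\label{eq:linear}
u\longmapsto \wt u+\pi^*\beta(u)
\end{equation}
embeds $\pi^*\sU$ as a subbundle of $\Omega^1_A$, as one sees by restricting forms to the fibers. By Fact \ref{fact:hodge} (1), it takes flat sections to closed forms. This subbundle is thus the conormal bundle of a regular, transversely flat foliation on $A$.

\begin{defn}
The foliation defined by \eqref{eq:linear} is the \emph{linear foliation} on $A$ attached to $(\bU,\beta)$.
\end{defn}

A linear foliation is transverse to the fibers of $\pi$, and it induces a linear foliation in the usual sense on each of them. Its pull-back under a dominant rational map is regular with Hermitian flat normal bundle whenever the forms \eqref{eq:linear} remain pointwise linearly independent.

\begin{exmp}
Let $A=Y\times E$ with $E$ an elliptic curve, and let $\alpha$ be a holomorphic $1$-form on $Y$. The form $\dd z+\alpha$ defines a linear foliation on $A$.
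\end{exmp}

The following family of abelian fourfolds is one of those constructed by Shimura (\cite{shimura}). Families of this kind appear in Faltings' work \cite{faltings}, and they were used in \cite{PT} to obtain foliations whose tangent bundle is Hermitian flat with infinite monodromy.

\begin{exmp}\label{example:shimura}
Let $K:=\bQ(\zeta)$, where $\zeta$ is a primitive fifth root of unity. For $j\in\{1,2\}$, let $\sigma_j\colon K\to\bC$ be the embedding which sends $\zeta$ to $e^{2\pi ij/5}$. Set $\phi:=1+\zeta+\zeta^{-1}$ and $\delta:=\zeta-\zeta^{-1}$. Then $\sigma_1(\phi)>0>\sigma_2(\phi)$, and both $\sigma_j(\delta)$ are positive multiples of $i$. Consider the Hermitian form
\[
h(x,y)=x_1\bar y_1-\phi\, x_2\bar y_2
\]
on $\Lambda:=\bZ[\zeta]^2$. We have $\Lambda\otimes_\bZ\bR=V_1\oplus V_2$, where $V_j:=K^2\otimes_{K,\sigma_j}\bC$. The form $h$ has signature $(1,1)$ on $V_1$, and it is positive definite on $V_2$.

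Let $\mathbb{D}\subset\bP(V_1)$ be the disc of negative lines. For $z\in\mathbb{D}$, let $J_z$ be the complex structure on $\Lambda\otimes_\bZ\bR$ which equals $-i$ on $z$, and $i$ on $z^\perp\oplus V_2$. Using $h$, write $\Lambda\otimes_\bZ\bC=V_1\oplus V_1^\vee\oplus V_2\oplus V_2^\vee$. The $(-i)$-eigenspace of $J_z$ is then $z\oplus\textup{Ann}(z)\oplus V_2^\vee$, and it depends holomorphically on $z$. The integral alternating form $\psi:=\textup{Tr}_{K/\bQ}(\delta h)$ is $J_z$-invariant, and $\psi(x,J_zx)>0$ for $x\neq 0$. We obtain a holomorphic family of polarized abelian fourfolds over $\mathbb{D}$.

Let $\Pi$ be a torsion-free subgroup of finite index in the special unitary group of $(\Lambda,h)$. As $h$ is definite on $V_2$, the group $\Pi$ is a cocompact lattice in $\textup{SU}(V_1)$ by \cite{BHC}. The family descends to an abelian scheme $\pi\colon A\to Y$ over the smooth projective curve $Y:=\Pi\backslash\mathbb{D}$. The complex linear forms on $V_2$ are $J_z$-linear for every $z$. Hence they define a unitary sub-local system $\bU\subset R^1\pi_*\bC$ of rank $2$ and type $(1,0)$. Its monodromy group is infinite, because $\Pi$ is infinite and $\sigma_2$ is injective.

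The linear foliation attached to $(\bU,0)$ has dimension $3$ and codimension $2$ on the projective fivefold $A$. Its conormal bundle $\pi^*\sU$ has infinite monodromy, since $\pi_1(A)\to\pi_1(Y)$ is surjective.
\end{exmp}

\begin{proof}[Proof of Theorem \ref{thm_intro:finiteness} (2)]
Let $\cG$ be the foliation of Example \ref{example:shimura}, and let $B$ be an abelian variety of dimension $q-2$. On $A\times\bP^{p-3}\times B$, the foliation with tangent bundle $T_\cG\oplus T_{\bP^{p-3}}$ is transversely flat, and its normal bundle is Hermitian flat with infinite monodromy. By Fact \ref{fact:hodge} (1), a Hermitian flat vector bundle is holomorphically trivial only if its monodromy is trivial. So no finite \'etale cover trivializes this normal bundle.
\end{proof}

\section{Abundance for the space of leaves}\label{section:abundance}

The main result of this section holds for possibly singular foliations. We deduce it from the structure of cohomology jump loci, which is due to Green and Lazarsfeld (\cite{GL}), to Simpson (\cite{simpson_jump}), and to Wang in the K\"ahler case. The same tool was applied to canonical bundles of manifolds in \cite{CKP}, and to canonical bundles of foliations in \cite{LPT} and \cite{DPPT}. We write $\Pic^\tau(X)$ for the group of line bundles on $X$ with zero first Chern class. These line bundles are Hermitian flat.

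\begin{fact}[{\cite{wang}}]\label{fact:jump}
Let $X$ be a compact K\"ahler manifold. For any integers $r$ and $k$, the set of those $\sM\in\Pic^\tau(X)$ for which $h^0(X,\Omega^r_X\otimes\sM)\ge k$ is a finite union of translates of subtori of $\Pic^0(X)$ by torsion points.
\end{fact}

\begin{thm}\label{thm:abundance}
Let $X$ be a compact K\"ahler manifold, and let $\sE\subseteq\Omega^1_X$ be a saturated subsheaf with $c_1(\sE)=0$. Then there exist a holomorphic map $a\colon X\to T$ to a complex torus and $\sP\in\Pic^0(T)$ such that $a^*H^0(T,\Omega^1_T)\subseteq H^0(X,\sE)$ and $\det\sE\otimes a^*\sP$ is torsion.
\end{thm}

\begin{proof}
Let $r$ be the rank of $\sE$, and set $\sL:=(\det\sE)^{-1}$. The inclusion of $\sE$ gives a nonzero section $\Omega$ of $\Omega^r_X\otimes\sL$. Set $k:=h^0(X,\Omega^r_X\otimes\sL)$. By Fact \ref{fact:jump}, there exist a subtorus $B\subseteq\Pic^0(X)$ and a torsion point $\sL_0$ such that the translate $S:=\sL_0\otimes B$ contains $\sL$, and $h^0(X,\Omega^r_X\otimes\sM)\ge k$ for all $\sM\in S$. Let $T$ be the dual torus of $B$, and let $a$ be the composition of an Albanese map with the quotient $\textup{Alb}(X)\to T$. Then $a^*\Pic^0(T)=B$. In particular, $\det\sE\otimes a^*\sP$ is torsion for some $\sP\in\Pic^0(T)$.

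By semicontinuity, $h^0(X,\Omega^r_X\otimes\sM)=k$ for all $\sM$ in a neighborhood of $\sL$ in $S$. Grauert's theorem then shows that $\Omega$ extends to a holomorphic family of sections of $\Omega_X^r\otimes\sM$, for $\sM\in S$ close to $\sL$. The obstruction to extending $\Omega$ to first order in a direction $\xi\in H^1(X,\sO_X)$ is the cup product of $\Omega$ and $\xi$ in $H^1(X,\Omega_X^r\otimes\sL)$. So this product vanishes whenever $\xi$ is tangent to $B$.

Let $\alpha\in a^*H^0(T,\Omega^1_T)$. The class of $\bar\alpha$ is tangent to $B$, and hence $\Omega\wedge\bar\alpha$ is $\bar\partial$-exact. By Fact \ref{fact:hodge} (3) and Lemma \ref{lemma:wedge}, we have $\Omega\wedge\alpha=0$. This means that $\alpha$ lies in $\sE$ at a general point. Since $\sE$ is saturated, $\alpha\in H^0(X,\sE)$.
\end{proof}

\begin{cor}\label{cor:polystable}
In the setting of Theorem \ref{thm:abundance}, suppose that $H^0(X,\sE)=0$, or that $\sE$ is polystable with respect to some K\"ahler class. Then $\det\sE$ is torsion.
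\end{cor}

\begin{proof}
If $H^0(X,\sE)=0$, then $a$ is constant, and so $a^*\sP$ is trivial. Suppose that $\sE$ is polystable. A stable reflexive sheaf of slope zero with a nonzero section is isomorphic to $\sO_X$. We can therefore write $\sE\cong\sO_X^{\oplus k}\oplus\sE_1$ with $H^0(X,\sE_1)=0$. The sheaf $\sE_1$ is saturated in $\Omega^1_X$ and has the same determinant as $\sE$, and the first case applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_intro:abundance}]
Apply Theorem \ref{thm:abundance} and Corollary \ref{cor:polystable} to $\sE=\sN^\vee$. The inclusion $a^*H^0(T,\Omega^1_T)\subseteq H^0(X,\sN^\vee)$ says that $a$ is constant on the leaves. In particular, $a$ is constant if some leaf is Zariski dense.
\end{proof}

We now show that these results are sharp. We use fiber products of elliptic surfaces, as in Schoen's construction of Calabi--Yau threefolds (\cite{schoen}).

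\begin{proof}[Proof of Theorem \ref{thm_intro:non_torsion}]
Let $E$ be an elliptic curve with a nonzero holomorphic $1$-form $\dd t$, and let $\sP\in\Pic^0(E)$ have infinite order. Let $f_1\colon S_1\to E$ be a general Weierstrass fibration attached to a line bundle $\sL_1$ of degree $3$. The surface $S_1$ is smooth, the singular fibers of $f_1$ are irreducible and nodal, and $\omega_{S_1}\cong f_1^*\sL_1$. Let $f_2\colon S_2\to E$ and $\sL_2$ be the pull-backs of $f_1$ and $\sL_1$ under a general translation of $E$. The sets $\Delta_1$ and $\Delta_2$ of critical values of $f_1$ and $f_2$ are then disjoint. Hence $X:=S_1\times_ES_2$ is a smooth projective threefold. Writing $f\colon X\to E$ for the projection, we have $\omega_X\cong f^*(\sL_1\otimes\sL_2)$.

Under the isomorphism $\Omega^1_{S_j}\cong T_{S_j}\otimes\omega_{S_j}$, the form $f_j^*\dd t$ becomes a twisted vector field $w_j\in H^0(S_j,T_{S_j}\otimes f_j^*\sL_j)$. It is tangent to the fibers, so it lifts to $X$, and on $S_j$ it vanishes exactly at the nodes. The line bundles $\sL_j\otimes\sP$ are globally generated. Choose sections $s_j\in H^0(E,\sL_j\otimes\sP)$ with no common zero, such that $s_j$ has no zero on $\Delta_j$. Set
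\[
v:=s_2w_1+s_1w_2\in H^0\big(X,T_X\otimes f^*(\sL_1\otimes\sL_2\otimes\sP)\big).
\]
The projections of $v$ to $S_1$ and $S_2$ are $s_2w_1$ and $s_1w_2$. The second one is nonzero over $\Delta_1$, the first one is nonzero over $\Delta_2$, and at any other point at least one of them is nonzero. Thus $v$ defines a regular foliation $\cF$ of dimension $1$ on $X$, and
\[
\det\sN\cong\omega_X^{-1}\otimes f^*(\sL_1\otimes\sL_2\otimes\sP)\cong f^*\sP.
\]
This line bundle has zero first Chern class. It has infinite order because $f_*\sO_X=\sO_E$.

The form $f^*\dd t$ is a section of $\sN^\vee$ whose zero set has codimension $2$. So $\sN^\vee$ is an extension of a torsion-free sheaf of rank $1$ and slope zero by $\sO_X$, and hence it is semistable for every polarization. This settles the case where $p=1$ and $q=2$. In general, let $B$ be an abelian variety of dimension $q-2$, and take the foliation on $X\times\bP^{p-1}\times B$ with tangent bundle $T_\cF\oplus T_{\bP^{p-1}}$. Its conormal bundle is again a successive extension of torsion-free sheaves of rank $1$ with zero first Chern class, and the determinant of its normal bundle is the pull-back of $\sP$.
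\end{proof}

\section{Numerically flat subbundles of the cotangent bundle}\label{section:hermitian}

A numerically flat vector bundle need not be Hermitian flat. We show here that no such bundle is a subbundle of $\Omega^1_X$. The analogous statement for tangent bundles of regular foliations is part of \cite[Theorem 1.1]{DPPT}.

\begin{lemma}\label{lemma:injectivity}
Let $X$ be a compact K\"ahler manifold, let $\sU\subseteq\Omega^1_X$ be a Hermitian flat subbundle, and let $\sW$ be a Hermitian flat vector bundle. Then the map $H^1(X,\sU\otimes\sW)\to H^1(X,\Omega^1_X\otimes\sW)$ is injective.
\end{lemma}

\begin{proof}
Let $(u_1,\ldots,u_r)$ be a local flat unitary frame of $\sU$. The inclusion of $\sU$ is a holomorphic $1$-form with values in $\sU^\vee$, and so the $u_i$ are closed $1$-forms by Fact \ref{fact:hodge} (1). Set
\[
\Omega:=u_1\wedge\cdots\wedge u_r\quad\textup{and}\quad \Omega_j:=(-1)^{r-j}\,u_1\wedge\cdots\wedge\widehat{u_j}\wedge\cdots\wedge u_r,
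\]
so that $\Omega_j\wedge u_i=\delta_{ij}\Omega$. Then $\Omega$ is a global closed form with values in $\det\sU^\vee$, and the $\Omega_j$ are the components of a global closed form $\Psi=\sum_ju_j\otimes\Omega_j$ with values in $\sU\otimes\det\sU^\vee$.

Take a class in the kernel, and represent it by $\bar\beta=\sum_iu_i\otimes\bar\beta_i$, where $\beta$ is a holomorphic $1$-form with values in $\sU^\vee\otimes\sW^\vee$. By assumption and Fact \ref{fact:hodge} (3), the $\sW$-valued form $\sum_iu_i\wedge\bar\beta_i$ is exact. Its wedge product with $\Psi$ is $\Omega\wedge\bar\beta$, which is therefore exact. Lemma \ref{lemma:wedge} gives $\Omega\wedge\beta=0$. Since $\sU$ is a subbundle, we can write $\beta_i=\sum_jc_{ij}u_j$, where $c=(c_{ij})$ is a holomorphic section of $\sU\otimes\sU^\vee\otimes\sW^\vee$. This section is flat.

The wedge product of $\Omega\wedge\bar\beta$ with the closed form $\bar\Psi$ is exact as well. Up to sign, its components are the forms $\bar c_{ij}\,\Omega\wedge\bar\Omega$. Pairing with the flat section $c$, we find that $|c|^2\,\Omega\wedge\bar\Omega$ is exact. Now $|c|^2$ is constant, and $\Omega\wedge\bar\Omega$ has nonzero integral against the appropriate power of a K\"ahler form. Hence $c=0$, and so $\beta=0$.
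\end{proof}

\begin{prop}\label{prop:hermitian}
Let $X$ be a compact K\"ahler manifold. Any numerically flat subbundle $\sE\subseteq\Omega^1_X$ is Hermitian flat, and its flat sections are closed $1$-forms.
\end{prop}

\begin{proof}
Let $0=\sE_0\subset\sE_1\subset\cdots\subset\sE_m=\sE$ be a filtration as in Fact \ref{fact:dps}. Suppose that $\sE_k$ is Hermitian flat for some $k<m$, and set $\sW:=(\sE_{k+1}/\sE_k)^\vee$. The inclusion $\sE_k\subseteq\Omega^1_X$ extends to $\sE_{k+1}$. Therefore the class of the extension $\sE_{k+1}$ in $H^1(X,\sE_k\otimes\sW)$ maps to zero in $H^1(X,\Omega^1_X\otimes\sW)$. By Lemma \ref{lemma:injectivity}, the extension splits, and so $\sE_{k+1}$ is Hermitian flat. The first claim follows by induction, and the second one from Fact \ref{fact:hodge} (1).
\end{proof}

\section{Hermitian flat subbundles and varieties of general type}\label{section:general_type}

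Popa and Schnell proved in \cite{PS}, using Hodge modules and generic vanishing on the Albanese variety, that every holomorphic $1$-form on a manifold of general type has a zero. We need a similar statement for forms with coefficients in an arbitrary unitary local system. Our proof goes back to the method of Zhang (\cite{zhang}), Luo and Zhang (\cite{LZ}), and Hacon and Kov\'acs (\cite{HK}), which plays the exactness of a Koszul complex against a vanishing theorem. We use these two properties on different manifolds, and we follow a single hypercohomology class from one to the other.

\begin{thm}\label{thm:general_type}
Let $f\colon X\dashrightarrow Y$ be a dominant rational map between complex projective manifolds, with $Y$ of general type and of dimension $m\ge 1$. Let $\sU$ be a nonzero Hermitian flat vector bundle on $Y$, and let $\beta\colon\sU\to\Omega^1_Y$ be an $\sO_Y$-linear map. Then $f^*\beta\colon f^*\sU\to\Omega^1_X$ is not the inclusion of a subbundle.
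\end{thm}

\begin{proof}
\noindent\textit{Step 1: an ample line bundle.}
We are free to replace $Y$ by a higher birational model. By Kodaira's lemma and resolution of singularities, we may thus assume that there is an effective $\bQ$-divisor $D$ with simple normal crossing support such that $K_Y-D$ is ample. By Kawamata's covering lemma (\cite[Proposition 4.1.12]{lazarsfeld}), there is a finite surjective morphism $\tau\colon Y_1\to Y$ from a projective manifold such that $\tau^*D$ is integral. The line bundle
\[
\sA:=\tau^*\omega_Y\otimes\sO_{Y_1}(-\tau^*D)
\]
is ample, and it comes with injective maps $\sA\to\tau^*\omega_Y\to\Omega^m_{Y_1}$.

Choose a projective manifold $W$ and surjective morphisms $\mu\colon W\to X$ and $g\colon W\to Y_1$, with $\mu$ generically finite and $f\circ\mu=\tau\circ g$. Let $\sL\subseteq\Omega^m_X$ be the saturated subsheaf of rank $1$ which agrees with $f^*\omega_Y$ at a general point. It is reflexive, hence invertible. The line bundles $g^*\sA$ and $\mu^*\sL$ map injectively to $\Omega^m_W$, with the same image at a general point. This defines a rational map of line bundles
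\[
\lambda\colon g^*\sA\dashrightarrow\mu^*\sL.
\]
We claim that $\lambda$ has no poles. Let $k\ge 1$ be such that $kD$ is integral and $k(K_Y-D)$ is very ample. View a section $s$ of $\sO_Y(k(K_Y-D))$ as a pluricanonical form on $Y$. Then $f^*s$ is a section of $\sL^{\otimes k}$ on the domain of $f$, and hence on $X$ by the Hartogs theorem. The map $\lambda^{\otimes k}$ sends $g^*\tau^*s$ to $\mu^*f^*s$, and the sections $g^*\tau^*s$ generate $g^*\sA^{\otimes k}$. So $\lambda^{\otimes k}$ is regular, and the claim follows.

\medskip

\noindent\textit{Step 2: three complexes.}
Let $(Z,\sM)$ be one of the pairs $(X,\sL)$, $(W,g^*\sA)$ and $(Y_1,\sA)$, and let $\iota_Z\colon\sM\to\Omega^m_Z$ be the map given above. Let $\sU_Z$ be the pull-back of $\sU$ to $Z$, and regard the pull-back of $\beta$ as a section $\theta_Z$ of $\Omega^1_Z\otimes\sU_Z^\vee$. Define a complex $\sC_Z^\bullet$ of vector bundles on $Z$ by
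\[
\sC^j_Z:=\Omega^j_Z\otimes\Sym^j\sU_Z^\vee\otimes(\Sym^m\sU_Z^\vee)^\vee\otimes\sM^{-1}.
\]
The differential is the product with $\theta_Z$, taken in the exterior algebra on the first factor and in the symmetric algebra on the second one. Set
\[
e_Z:=\iota_Z\otimes\textup{id}_{\Sym^m\sU_Z^\vee}\in H^0(Z,\sC^m_Z).
\]
At a general point, the forms involved in $\theta_Z$ and $\iota_Z$ come from $Y$, which has dimension $m$. So $e_Z$ is killed by the differential, and it defines a class $[e_Z]\in\bH^m(Z,\sC_Z^\bullet)$. Pull-back of forms and the transpose of $\lambda$ give morphisms of complexes
\[
\mu^*\sC_X^\bullet\longrightarrow\sC_W^\bullet\longleftarrow g^*\sC^\bullet_{Y_1}
\]
which send $e_X$ and $e_{Y_1}$ to $e_W$. Thus
\begin{equation}\label{eq:classes}
\mu^*[e_X]=[e_W]=g^*[e_{Y_1}].
\end{equation}

\medskip

\noindent\textit{Step 3: the class $[e_W]$ is nonzero.}
By Fact \ref{fact:hodge} (4), we have $H^i(Y_1,\sC^j_{Y_1})=0$ for $i+j<m$. The last term $\sC^m_{Y_1}[-m]$ is a subcomplex of $\sC^\bullet_{Y_1}$, and it follows that the quotient complex has no hypercohomology in degree $m-1$. Hence $H^0(Y_1,\sC^m_{Y_1})\to\bH^m(Y_1,\sC^\bullet_{Y_1})$ is injective, and $[e_{Y_1}]\neq 0$.

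Let $\kappa$ be a K\"ahler form on $W$, and set $d:=\dim W-m$. Compute the hypercohomology of $\sC^\bullet_W$ with the Dolbeault resolution by smooth forms, and that of $\sC^\bullet_{Y_1}$ with the Dolbeault resolution by currents. The coefficient bundles on $W$ are pulled back from $Y_1$, so the map $\alpha\mapsto g_*(\kappa^d\wedge\alpha)$ is defined. It preserves bidegrees, it commutes with $\bar\partial$, and it intertwines the products with $\theta_W=g^*\theta_{Y_1}$ and with $\theta_{Y_1}$. It therefore induces a map $\bH^m(W,\sC_W^\bullet)\to\bH^m(Y_1,\sC^\bullet_{Y_1})$. By \eqref{eq:trace}, its composition with $g^*$ is the multiplication by a positive constant. So $g^*$ is injective, and $[e_W]\neq 0$.

\medskip

\noindent\textit{Step 4: conclusion.}
Suppose that $f^*\beta$ is the inclusion of a subbundle. Let $r\ge 1$ be the rank of $\sU$. Locally on $X$, write $\Omega^1_X=\sU_X\oplus\sQ$. Up to a twist by a fixed vector bundle, $\sC^\bullet_X$ is then the direct sum over $b\ge 0$ of the complexes
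\[
\wedge^b\sQ\otimes\Big(\Sym^b\sU_X^\vee\to\sU_X\otimes\Sym^{b+1}\sU_X^\vee\to\cdots\to\wedge^r\sU_X\otimes\Sym^{b+r}\sU_X^\vee\Big).
\]
These are graded pieces of the Koszul complex $\wedge^\bullet\sU_X\otimes\Sym^\bullet\sU_X^\vee$ on the variables of a polynomial ring. The only cohomology of the Koszul complex is $\wedge^r\sU_X\otimes\Sym^0\sU^\vee_X$. Since $b+r\ge 1$, all the complexes above are exact. Thus $\sC_X^\bullet$ is exact and $[e_X]=0$. This contradicts \eqref{eq:classes} and Step 3.
\end{proof}

\section{The structure of foliations with numerically flat normal bundle}\label{section:structure}

We begin with the monodromy group of the normal bundle.

\begin{lemma}\label{lemma:semisimple}
Let $X$ be a compact K\"ahler manifold, and let $\sU=\bU\otimes_\bC\sO_X$ be a Hermitian flat subbundle of $\Omega^1_X$. Then every irreducible summand of $\bU$ has determinant of finite order. If the Zariski closure $\textup{G}$ of the monodromy group of $\bU$ is connected, then $\textup{G}$ is semisimple.
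\end{lemma}

\begin{proof}
Let $\bU_1$ be a nontrivial irreducible summand of $\bU$. The subbundle $\sU_1:=\bU_1\otimes_\bC\sO_X$ of $\Omega^1_X$ has no nonzero section by Fact \ref{fact:hodge} (1). By Corollary \ref{cor:polystable}, $\det\sU_1$ is torsion, and so the unitary character $\det\bU_1$ has finite order.

Suppose that $\textup{G}$ is connected. It is reductive, since it has a faithful semisimple representation. It acts on each irreducible summand with determinant $1$, because a connected group has no nontrivial character of finite order. By Schur's lemma, the center of $\textup{G}$ is then finite.
\end{proof}

Theorem \ref{thm_intro:structure} follows from Proposition \ref{prop:hermitian}, Lemma \ref{lemma:semisimple} and the more precise statement below.

\begin{thm}\label{thm:structure}
Let $\cF$ be a regular foliation with numerically flat normal bundle $\sN$ on a complex projective manifold $X$. After replacing $X$ by a finite \'etale cover, there exist
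\begin{enumerate}
\item a projective manifold $Y$, either a point or of general type, and an abelian scheme $\pi\colon A\to Y$,
\item a unitary sub-local system $\bU\subseteq R^1\pi_*\bC$ of type $(1,0)$, whose monodromy group has connected semisimple Zariski closure, and an $\sO_Y$-linear map $\beta\colon\sU:=\bU\otimes_\bC\sO_Y\to\Omega^1_Y$, and
\item a dominant rational map $a\colon X\dashrightarrow A$ such that $f:=\pi\circ a$ has connected general fibers,
\end{enumerate}
for which the pull-back of \eqref{eq:linear} under $a$ is an isomorphism from $f^*\sU$ onto $\sN^\vee$. In particular, $\cF$ is the pull-back of the linear foliation attached to $(\bU,\beta)$.
\end{thm}

\begin{proof}
\noindent\textit{Step 1: the base.}
By Proposition \ref{prop:hermitian}, $\sN^\vee$ is Hermitian flat. Let $\rho$ be its monodromy representation. By Selberg's lemma, we may pass to a finite \'etale cover and assume that the image of $\rho$ is torsion-free with connected Zariski closure. This closure is semisimple by Lemma \ref{lemma:semisimple}. Fact \ref{fact:shafarevich} gives a dominant rational map $f\colon X\dashrightarrow Y$ to a projective manifold, either a point or of general type, such that $\rho$ factors through $\pi_1(Y)$.

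Among all maps with these properties, we choose one for which \emph{$\dim Y$ is maximal}. A generically finite cover of a variety of general type is of general type. Using the Stein factorization, we may thus also assume that the general fibers of $f$ are connected. Then $\pi_1(X)\to\pi_1(Y)$ is surjective, and $\sN^\vee=f^*\sU$ with $\sU=\bU\otimes_\bC\sO_Y$, where $\bU$ is a unitary local system on $Y$ with the same monodromy group as $\rho$.

Let $\wt X\to X$ be a birational morphism from a projective manifold on which $f$ becomes a morphism $\wt f\colon\wt X\to Y$. Let $\Sigma\subseteq\wt X$ be a subvariety which is generically finite over $Y$, of degree $e\ge 1$. Let $Y^\circ\subseteq Y$ be a dense Zariski open set over which $\wt f$ is smooth and $\Sigma$ is finite \'etale. By Proposition \ref{prop:hermitian}, a section $u$ of $\bU$ over an open set $B\subseteq Y$ gives a closed holomorphic $1$-form $\theta(u)$ on $\wt f^{-1}(B)$. Taking the classes of its restrictions to the fibers, we obtain a morphism of local systems
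\[
\textup{res}\colon\bU|_{Y^\circ}\longrightarrow(R^1\wt f_*\bC)|_{Y^\circ},
\]
whose image is of type $(1,0)$.

\medskip

\noindent\textit{Step 2: the map $\textup{res}$ is injective.}
Since $\pi_1(Y^\circ)\to\pi_1(Y)$ is surjective, the kernel of $\textup{res}$ is the restriction of a sub-local system $\bK\subseteq\bU$. A holomorphic $1$-form on a projective manifold is determined by its cohomology class. So, for a local section $u$ of $\bK$, the form $\theta(u)$ vanishes along the smooth fibers. If $Y$ is a point, this already gives $\bK=0$. Otherwise, Lemma \ref{lemma:descent} shows that the inclusion
\[
f^*(\bK\otimes_\bC\sO_Y)\subseteq\sN^\vee\subseteq\Omega^1_X
\]
is the pull-back of a map $\bK\otimes_\bC\sO_Y\to\Omega^1_Y$. It is the inclusion of a subbundle because $\cF$ is regular. Hence $\bK=0$ by Theorem \ref{thm:general_type}.

\medskip

\noindent\textit{Step 3: the abelian scheme.}
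The local system $(R^1\wt f_*\bZ)|_{Y^\circ}$ underlies a polarized variation of Hodge structure of weight $1$. Let $\bV$ be its sub-local system of invariants under the kernel of $\pi_1(Y^\circ)\to\pi_1(Y)$. This kernel is a normal subgroup, so $\bV_\bC$ is a sum of isotypic components. By Fact \ref{fact:deligne}, $\bV$ is a subvariation. It extends to $Y$ by Fact \ref{fact:extension}. Let $\pi\colon A\to Y$ be the abelian scheme with $R^1\pi_*\bZ=\bV$. Since $\bU$ is defined on all of $Y$, the image of $\textup{res}$ lies in $\bV_\bC$. By Step 2, the map $e^{-1}\textup{res}$ embeds $\bU$ in $R^1\pi_*\bC$. It is of type $(1,0)$ over $Y^\circ$, and hence over $Y$ by continuity.

Over $Y^\circ$, the scheme $A$ is a quotient of the relative Albanese scheme of $\wt f$. Send a point $x\in\wt X_y$ to the image in $A_y$ of the zero-cycle $e\cdot x-\Sigma_y$, which has degree $0$. This defines a rational map $a\colon X\dashrightarrow A$ over $Y$. The induced map
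\begin{equation}\label{eq:injective}
a^*\colon H^1(A_y,\bZ)=\bV_y\longrightarrow H^1(\wt X_y,\bZ)
\end{equation}
is $e$ times the inclusion.

\medskip

\noindent\textit{Step 4: the map $a$ is dominant.}
Let $Z\subseteq A$ be the closure of the image of $a$. The generic fiber of $Z\to Y$ is geometrically irreducible. After shrinking $Y^\circ$, the identity component of its stabilizer spreads out to an abelian subscheme $A_0$ of $A|_{Y^\circ}$. Let $Z_1\to Y$ be a smooth projective model of the image of $Z|_{Y^\circ}$ in $A|_{Y^\circ}/A_0$. By Ueno's theorem (\cite[Theorem 10.9]{ueno}), a general fiber of $Z_1\to Y$ is a point or of general type. The same is true of $Y$. By the additivity of the Kodaira dimension over a base of general type (\cite{viehweg}), $Z_1$ is a point or of general type. Moreover, $X$ dominates $Z_1$, and $\rho$ factors through $\pi_1(Z_1)$.

By our choice of $Y$, we must have $\dim Z_1=\dim Y$. In other words, $Z_y$ is a translate of $A_{0,y}$ for a general point $y$. Since \eqref{eq:injective} is injective, so is $H^1(A_y,\bZ)\to H^1(Z_y,\bZ)$. This forces $A_{0,y}=A_y$, and hence $Z=A$.

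\medskip

\noindent\textit{Step 5: the foliation.}
Blowing up $\wt X$ further, we may assume that $a$ is induced by a morphism $\wt a\colon\wt X\to A$. Let $u$ be a section of $\bU$ over a ball $B\subseteq Y$. By \eqref{eq:injective} and our normalization of the embedding of $\bU$, the forms $\theta(u)$ and $\wt a^*\wt u$ have the same restriction to a general fiber of $\wt f$. By Lemma \ref{lemma:descent}, there is a unique holomorphic $1$-form $\beta(u)$ on $B$ such that
\[
\theta(u)=\wt a^*\wt u+\wt f^*\beta(u)=\wt a^*\big(\wt u+\pi^*\beta(u)\big).
\]
By uniqueness, $u\mapsto\beta(u)$ is a morphism of sheaves of $\bC$-vector spaces $\bU\to\Omega^1_Y$. Its $\sO_Y$-linear extension $\beta\colon\sU\to\Omega^1_Y$ has the required property.
\end{proof}

In the setting of Theorem \ref{thm:structure}, let $q$ be the codimension of $\cF$. On the universal cover of $X$, a flat unitary frame of $\sN^\vee$ integrates to a submersion to $\bC^q$ which defines the foliation. This submersion is equivariant under a representation $\pi_1(X)\to\textup{U}(q)\ltimes\bC^q$, whose image is the holonomy group $\Gamma$ of the introduction.

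\begin{proof}[Proof of Corollary \ref{cor_intro:bieberbach}]
Let $\gamma\colon X_1\to X$ be a cover as in Theorem \ref{thm:structure}, and keep the notation of its proof. A loop in a general fiber $\wt X_y$ acts on $\bC^q=\bU_y^\vee$ as the translation by the periods of the forms $\theta(u)$. These translations span $\bU_y^\vee$ over $\bR$, since integration identifies $H_1(\wt X_y,\bR)$ with $H^0(\wt X_y,\Omega^1_{\wt X_y})^\vee$, and since $\textup{res}$ is injective.

By Fact \ref{fact:extension}, the pull-back of $R^1\pi_*\bZ$ to the domain of $f$ extends to a polarized integral variation $\bV_1$ of weight $1$ on $X_1$. Then $\gamma_*\bV_1$ is a polarized integral variation of weight $1$ on $X$. If $\bU_X$ denotes the unitary local system underlying $\sN^\vee$, then $\bU_X\subseteq\gamma_*\gamma^*\bU_X\subseteq(\gamma_*\bV_1)_\bC$. It is a direct summand by Fact \ref{fact:deligne}.
\end{proof}

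It remains to decide when the monodromy is finite. The point is that infinite monodromy forces a Galois conjugate to be non-unitary, and this conjugate contributes to the dimension of the leaves.

\begin{prop}\label{prop:rank}
In the setting of Theorem \ref{thm:structure}, let $p$ be the dimension of $\cF$. Then every nontrivial irreducible summand $\bU_1$ of $\bU$ satisfies $2\le\textup{rank}\,\bU_1\le p-1$.
\end{prop}

\begin{proof}
Let $r$ be the rank of $\bU_1$, and let $q$ be that of $\bU$. The Zariski closure of the monodromy group of $\bU_1$ is connected, semisimple and nontrivial. So $r\ge 2$, the monodromy of $\bU_1$ is infinite, and $\dim Y\ge 1$.

Set $\bV:=R^1\pi_*\bZ$. The group of field automorphisms of $\bC$ acts semilinearly on $\bV_\bC$, and it permutes the irreducible sub-local systems. The sum of all the conjugates $\sigma(\bU_1)$ is defined over $\bQ$, and hence its monodromy preserves a lattice. If all these conjugates were unitary, then this monodromy would be finite. So there exists $\sigma$ such that $\sigma(\bU_1)$ is not unitary.

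The complex conjugate $\overline{\bU}_1\subseteq\bV_\bC$ is isomorphic to $\bU_1^\vee$. It is of type $(0,1)$, so that $\bU_1\cap\overline{\bU}_1=0$. Thus $\sigma(\bU_1)$ and $\sigma(\overline{\bU}_1)\cong\sigma(\bU_1)^\vee$ are two non-unitary irreducible sub-local systems of rank $r$ with zero intersection.

Let $\bV'\subseteq\bV_\bC$ be the sum of all the non-unitary irreducible sub-local systems. We have just seen that its rank is at least $2r$. It is a sum of isotypic components, and it is stable under complex conjugation. By Fact \ref{fact:deligne}, each stalk $\bV'_y$ is a real Hodge substructure, whose part of type $(1,0)$ therefore has dimension at least $r$. Since $\bU$ is unitary, $\bU\cap\bV'=0$. It follows that $\dim A_y\ge q+r$. As $a$ is dominant, we obtain
\[
p+q=\dim X\ge\dim Y+\dim A_y\ge 1+q+r.\qedhere
\]
\end{proof}

Example \ref{example:shimura} realizes both equalities in Proposition \ref{prop:rank}.

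\begin{proof}[Proof of Theorem \ref{thm_intro:finiteness} (1)]
Pass to a finite \'etale cover as in Theorem \ref{thm:structure}. If $p\le 2$ or $q=1$, then $\bU$ has no nontrivial irreducible summand by Proposition \ref{prop:rank}. Hence $\sN^\vee\cong f^*\sU$ is trivial.
\end{proof}

\begin{rem}
The case $q=1$ of Theorem \ref{thm_intro:finiteness} (1) is \cite[Theorem 7.7]{druel}, and the case $p=1$ follows from \cite[Corollary 7.4]{druel}. The case $p=2$ provides, for foliations with semistable normal bundle, the statement that is assumed in \cite[Remark 7.6]{druel}.
\end{rem}

We end with a question. A positive answer would extend all the results above on numerically flat normal bundles to the foliations considered in \cite[Sections 6 and 7]{druel}.

\begin{question}
Let $X$ be a complex projective manifold. Is every projectively flat quotient bundle of $T_X$ with zero first Chern class semistable?
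\end{question}

\begin{thebibliography}{DPPT24}

\bibitem[BHC62]{BHC}
A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

\bibitem[CCE15]{CCE}
F.~Campana, B.~Claudon, and P.~Eyssidieux, \emph{Repr\'esentations lin\'eaires des groupes k\"ahl\'eriens: factorisations et conjecture de Shafarevich lin\'eaire}, Compos. Math. \textbf{151} (2015), 351--376.

\bibitem[CKP12]{CKP}
F.~Campana, V.~Koziarz, and M.~P\u{a}un, \emph{Numerical character of the effectivity of adjoint line bundles}, Ann. Inst. Fourier \textbf{62} (2012), 107--119.

\bibitem[Del71]{deligne_hodge}
P.~Deligne, \emph{Th\'eorie de Hodge. II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{40} (1971), 5--57.

\bibitem[Del87]{deligne_finitude}
P.~Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Discrete groups in geometry and analysis, Progr. Math., vol.~67, Birkh\"auser, 1987, 1--19.

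\bibitem[DPS94]{DPS}
J.-P. Demailly, T.~Peternell, and M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem[Dru26]{druel}
S.~Druel, \emph{Transversely projectively flat foliations}, preprint {\tt arXiv:2609.06642}, 2026.

\bibitem[DPPT24]{DPPT}
S.~Druel, J.~V. Pereira, B.~Pym, and F.~Touzet, \emph{Numerically flat foliations and holomorphic Poisson geometry}, preprint {\tt arXiv:2411.08806}, 2024.

\bibitem[Fal83]{faltings}
G.~Faltings, \emph{Arakelov's theorem for abelian varieties}, Invent. Math. \textbf{73} (1983), 337--347.

\bibitem[GL91]{GL}
M.~Green and R.~Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. \textbf{4} (1991), 87--103.

\bibitem[HK05]{HK}
C.~D. Hacon and S.~J. Kov\'acs, \emph{Holomorphic one-forms on varieties of general type}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 599--607.

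\bibitem[HV10]{HV}
J.-M. Hwang and E.~Viehweg, \emph{Characteristic foliation on a hypersurface of general type in a projective symplectic manifold}, Compos. Math. \textbf{146} (2010), 497--506.

\bibitem[Laz04]{lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry. I}, Ergeb. Math. Grenzgeb. (3), vol.~48, Springer, 2004.

\bibitem[LPT18]{LPT}
F.~Loray, J.~V. Pereira, and F.~Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. \textbf{213} (2018), 1327--1380.

\bibitem[LZ05]{LZ}
T.~Luo and Q.~Zhang, \emph{Holomorphic forms on threefolds}, Recent progress in arithmetic and algebraic geometry, Contemp. Math., vol.~386, Amer. Math. Soc., 2005, 87--94.

\bibitem[PT13]{PT}
J.~V. Pereira and F.~Touzet, \emph{Foliations with vanishing Chern classes}, Bull. Braz. Math. Soc. (N.S.) \textbf{44} (2013), 731--754.

\bibitem[PS14]{PS}
M.~Popa and C.~Schnell, \emph{Kodaira dimension and zeros of holomorphic one-forms}, Ann. of Math. (2) \textbf{179} (2014), 1109--1120.

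\bibitem[Sch88]{schoen}
C.~Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. \textbf{197} (1988), 177--199.

\bibitem[Shi63]{shimura}
G.~Shimura, \emph{On analytic families of polarized abelian varieties and automorphic functions}, Ann. of Math. (2) \textbf{78} (1963), 149--192.

\bibitem[Sim92]{simpson_higgs}
C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{75} (1992), 5--95.

\bibitem[Sim93]{simpson_jump}
C.~Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 361--401.

\bibitem[Uen75]{ueno}
K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math., vol.~439, Springer, 1975.

\bibitem[Vie83]{viehweg}
E.~Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Algebraic varieties and analytic varieties (Tokyo, 1981), Adv. Stud. Pure Math., vol.~1, North-Holland, 1983, 329--353.

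\bibitem[Wan16]{wang}
B.~Wang, \emph{Torsion points on the cohomology jump loci of compact K\"ahler manifolds}, Math. Res. Lett. \textbf{23} (2016), 545--563.

\bibitem[Yau77]{yau}
S.-T. Yau, \emph{Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977), 1798--1799.

\bibitem[Zha97]{zhang}
Q.~Zhang, \emph{Global holomorphic one-forms on projective manifolds with ample canonical bundles}, J. Algebraic Geom. \textbf{6} (1997), 777--787.

\bibitem[Zuo96]{zuo}
K.~Zuo, \emph{Kodaira dimension and Chern hyperbolicity of the Shafarevich maps for representations of $\pi_1$ of compact K\"ahler manifolds}, J. Reine Angew. Math. \textbf{472} (1996), 139--156.

\end{thebibliography}

\end{document}
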